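\documentclass[11pt,fleqn]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\ot{\otimes}
\newcommand\lie[1]{{\mathfrak{#1}}}
\newcommand\opp[1]{\overline{\mathfrak{#1}}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\OLA{\mathcal O_{\mathsf{LA}}}
\newcommand\fin{\mathsf{fin}}
\newcommand\order{\mathsf{inf}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}

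\title[Large annihilator categories of $\gl(\infty)$-modules]
{Large annihilator categories of $\gl(\infty)$-modules: a short proof and a
correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OLA$ be the analogue of category $\mathcal O$ for $\gl(\infty)$ defined
by the large annihilator condition with respect to a Levi-type subalgebra
$\gl(\infty)^n$. A theorem of Zadunaisky states that $\OLA$ is a highest weight
category. For every $n$ we obtain its standard objects, its injective envelopes
and BGG reciprocity by applying an exact functor to category $\mathcal O$ of a
finite dimensional reductive Lie algebra. For $n=1$ this leads to a short proof
of the whole theorem. For $n\geq2$ we prove all of the theorem except the four
finiteness conditions of Cline, Parshall and Scott, and we show that each of
these four conditions is false.

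\noindent\textbf{Keywords:} $\gl(\infty)$, category $\mathcal O$, highest
weight categories, large annihilator condition.
\end{abstract}

\maketitle

\section{Introduction}
The enveloping algebra of $\gl(\infty)$ is not noetherian, so finite generation
is a poor way to single out its small representations. A useful substitute is
the large annihilator condition (LAC), through which Dan-Cohen, Penkov and
Serganova characterised tensor modules \cite{DCPS16}. Penkov and Serganova used
it in \cite{PS19} to define an analogue of category $\mathcal O$ for
$\fsl(\infty)$, $\lie o(\infty)$ and $\lie{sp}(\infty)$, and proved that this
is a highest weight category. Other analogues, attached to Dynkin Borel
subalgebras, were studied by Nampaisarn \cite{Nam17} and by Coulembier and
Penkov \cite{CP19}.

Some modules arising from Lie superalgebras satisfy the LAC only over a
Levi-type subalgebra, see \cite{HPS19}. With this motivation Zadunaisky
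\cite{Zad22} introduced a category $\OLA=\OLA^{\lie l}\gl(\infty)$ for $\lie
l\cong\gl(\infty)^n$. The case $n=1$ is the $\gl(\infty)$ version of the
category of \cite{PS19}. His main result \cite[Theorem 8.5]{Zad22} states that
$\OLA$ is a highest weight category in the sense of \cite{CPS88}, indexed by
the eligible weights with an order $<_\order$. It further states that the
simple objects are the highest weight modules $L(\lambda)$, that the standard
objects $A(\lambda)$ have infinite length, and that the injective envelopes
$I(\lambda)$ have finite standard filtrations.

We prove these assertions on $L(\lambda)$, $A(\lambda)$ and $I(\lambda)$ for
all $n$, together with the required compatibilities with $<_\order$ and BGG
reciprocity. The definition in \cite{CPS88} also has four finiteness
conditions: the category is locally artinian, the order is interval finite, and
standard objects have finite multiplicities and finite dimensional
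$\Hom$-spaces. We prove all four for $n=1$. \emph{For $n\geq2$ we do not prove
the theorem as stated, because it is false: all four conditions fail.} The
precise result is Theorem \ref{thm:main}. Two definitions in \cite{Zad22} must
also be read as they are used in the proofs there, rather than literally; see
the remarks in subsections \ref{ss:weights} and \ref{ss:defn}.

As in \cite{PS19,Zad22}, we build injective objects by coinducing and then
keeping the vectors that satisfy the LAC. In \cite{Zad22} one coinduces from
the infinite dimensional subalgebra of finite roots. This requires Nampaisarn's
category, the structure theory of tensor modules and an acyclicity theorem,
while the order comes from a long computation with Schur functors. Our
observation is that if one starts from a Levi subalgebra of \emph{finite rank}
then the resulting functor is exact, because coinduced sequences split over
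the subalgebra that defines the LAC. Filtrations and reciprocity are then
inherited from the usual category $\mathcal O$. Beyond that category we only
need the PBW theorem and, once, the Cauchy formula, and no result of
\cite{PS19,Zad22} is used. The idea of comparing central characters along an
exhaustion is due to \cite{PS19}, and reduction to finite rank is a basic tool
of \cite{Nam17,CP19}.

Section \ref{s:gen} fixes notation and lists the classical facts we use.
Sections \ref{s:simple}, \ref{s:standard} and \ref{s:inj} treat simple,
standard and injective objects for arbitrary $n$. Section \ref{s:fin} settles
the finiteness conditions and assembles the main theorem.

\section{Generalities}
\label{s:gen}

\subsection{Notation}
We work over $\CC$ and fix $n\geq1$. Order the set $\ZZ^\times$ of nonzero
integers by $1\prec2\prec\cdots\prec-2\prec-1$, and order
$\II=\{1,\ldots,n\}\times\ZZ^\times$ lexicographically. The successor and
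predecessor of $i\in\II$ are written $i^+$ and $i^-$. For $S\subset\II$ let
$\gl(S)$ be the span of the matrix units $E_{ij}$ with $i,j\in S$. Put $\lie
g=\gl(\II)$, and let $\lie h,\lie b,\lie n$ be its diagonal, upper triangular
and strictly upper triangular subalgebras. A bar denotes transposition. The
subalgebra $\lie l$ is $\bigoplus_k\gl(\{k\}\times\ZZ^\times)$.

\subsection{Subalgebras of $\lie g$}
For $0\leq p\leq n$ let $J_p\subset\II$ consist of the indices $(p,i)$ with $i$
negative and $(p+1,i)$ with $i$ positive. Let $\lie m$ be the span of the
$E_{ij}$ with $i\in J_p$, $j\in J_q$ and $p<q$. For $r\geq1$ put
\begin{align*}
F(r)&=\{(k,i)\in\II: |i|\leq r\},& F_p(r)&=F(r)\cap J_p,&
G_k(r)&=\{(k,i):|i|>r\}.
\end{align*}
This cuts $\II$ into consecutive intervals, alternately finite and infinite:
\begin{align}
\label{eq:intervals}
F_0(r)\prec G_1(r)\prec F_1(r)\prec\cdots\prec G_n(r)\prec F_n(r).
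\end{align}
We set
\begin{align*}
\lie g_r&=\gl(F(r)),&\lie s_r&=\bigoplus_p\gl(F_p(r)),&
\lie k_r&=\lie s_r+\lie h,&\lie l[r]&=\bigoplus_k\gl(G_k(r)),
\end{align*}
and $\lie l[r]'=\bigoplus_k\fsl(G_k(r))$. Let $\lie u(r)$, respectively $\lie
v(r)$, be spanned by the $E_{ij}\in\lie n$ that are not in $\lie l[r]$,
respectively not in $\lie s_r$, and let $\lie w(r)=\lie u(r)\cap\lie v(r)$.
These are the nilradicals of the parabolic subalgebras $\lie b+\lie l[r]$,
$\lie b+\lie s_r$ and $\lie b+\lie l[r]+\lie s_r$.

\subsection{Weights and orders}
\label{ss:weights}
For $\lambda\in\lie h^*$ write $\lambda_i=\lambda(E_{ii})$ and
$(\lambda,\epsilon_i-\epsilon_j)=\lambda_i-\lambda_j$, where
$\epsilon_i(E_{jj})=\delta_{ij}$. The simple roots are the
$\alpha_i=\epsilon_i-\epsilon_{i^+}$. A weight is \emph{$r$-eligible} if it is
constant on each $G_k(r)$, and \emph{eligible} if it is $r$-eligible for some
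$r$. The set of eligible weights is $\lie h^\circ$. Let $\psi$ be the additive
function on the root lattice with $\psi(\epsilon_i-\epsilon_j)=q-p$ for $i\in
J_p$, $j\in J_q$.

We write $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of positive roots. We
write $\mu\leq_\fin\lambda$ if moreover $\mu$ and $\lambda$ are conjugate under
the usual dot action of the Weyl group of some $\lie s_r$. The order
$\leq_\order$ on $\lie h^\circ$ is generated by $\leq_\fin$ and the relations
$\lambda-\alpha<_\order\lambda$, for $\alpha$ a root of $\lie m$.

\begin{rmk}
The description of $\leq_\order$ by two kinds of steps follows the proof of
\cite[Lemma 7.8]{Zad22}. The wording of \cite[Definition 7.7]{Zad22} gives the
larger order $\mu=\sigma\cdot(\lambda-\beta)\preceq\lambda$, with $\sigma$ in
the Weyl group of some $\lie s_r$ and $\beta$ a sum of roots of $\lie m$. Axioms
(H1)--(H3) below pass from $\leq_\order$ to any larger order. However, this
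larger order is not interval finite even for $n=1$, as it places every
$-\alpha_{(1,i)}$ with $i\geq2$ between $\epsilon_{(1,-1)}-\epsilon_{(1,1)}$
and $0$.
\end{rmk}

Let $\Lambda_r$ be the root lattice of $\lie s_r$. For a weight module $X$, the
sum $X_{\lambda+\Lambda_r}$ of the weight spaces with weight in
$\lambda+\Lambda_r$ is a direct summand over $\lie k_r$. A sum of positive
roots lies in $\Lambda_r$ only if every summand does. Hence if all weights of
$X$ are $\preceq\lambda$, then $\opp v(r)X$ has no weight in
$\lambda+\Lambda_r$. If in addition $X$ is generated by $v\in X_\lambda$, then
$X_{\lambda+\Lambda_r}=U(\lie s_r)v$.

\subsection{Category $\mathcal O$ in finite rank}
Let $\mathcal O_r$ be the category of finitely generated $\lie h$-semisimple
$\lie k_r$-modules that are locally finite over $\lie n\cap\lie s_r$. Since
$\lie k_r$ is the direct sum of $\lie s_r$ and a central subalgebra of $\lie
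h$, this is a direct sum of copies of the BGG category of $\lie s_r$. Its
objects have finite length, and their composition factors are determined by
their characters. Write $L_r(\lambda)$ and $\nabla_r(\lambda)$ for its simple
and dual Verma modules. We use Harish-Chandra's description of central
characters and the following facts, see \cite[Chapters 1 and 3]{Hum08}.
\begin{enumerate}[({O}1)]
\item The socle of $\nabla_r(\lambda)$ is $L_r(\lambda)$, and its composition
factors $L_r(\mu)$ satisfy $\mu\leq_\fin\lambda$. They include
$L_r(\lambda-\beta)$ whenever $\beta$ is a sum of pairwise orthogonal simple
roots $\alpha$ of $\lie s_r$ with $(\lambda,\alpha)=0$.
\item For every weight $\lie k_r$-module $X$, the space $\Hom_{\lie
k_r}(X,\nabla_r(\lambda))$ is naturally the dual of $(X/(\opp n\cap\lie
s_r)X)_\lambda$.
\item The module $L_r(\lambda)$ has an injective envelope $I_r(\lambda)$ in
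$\mathcal O_r$. It has a finite filtration starting with $\nabla_r(\lambda)$
whose other layers are $\nabla_r(\mu)$ with $\mu>_\fin\lambda$, and
$\nabla_r(\mu)$ occurs $[\nabla_r(\mu):L_r(\lambda)]$ times.
\end{enumerate}
By Zorn's lemma $I_r(\lambda)$ remains injective among unions of objects of
$\mathcal O_r$.

\subsection{Highest weight categories}
Consider a $\CC$-linear Grothendieck category; it has exact directed unions and
enough injectives. For $L$ simple, $[M:L]$ is the supremum of the number of
layers isomorphic to $L$ in a finite filtration of $M$. By \cite[Definition
3.1]{CPS88}, the category is a \emph{highest weight category} with poset $\Xi$
and standard objects $A(\lambda)$ if it satisfies the axioms
\begin{enumerate}[({H}1)]
\item the isomorphism classes of simple objects $L(\lambda)$ are indexed by
$\Xi$;
\item $L(\lambda)\subset A(\lambda)$, and every simple subquotient $L(\mu)$ of
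$A(\lambda)/L(\lambda)$ has $\mu<\lambda$;
\item the injective envelope of $L(\lambda)$ has an exhaustive ascending
filtration starting with $A(\lambda)$, whose other layers are $A(\mu)$ with
$\mu>\lambda$, each occurring finitely often;
\end{enumerate}
and the finiteness conditions
\begin{enumerate}[({F}1)]
\item every object is the union of its subobjects of finite length;
\item every interval of $\Xi$ is finite;
\item $[A(\lambda):L(\mu)]<\infty$ for all $\lambda,\mu$;
\item $\dim\Hom(A(\lambda),A(\mu))<\infty$ for all $\lambda,\mu$.
\end{enumerate}

\section{Category $\OLA$: definition and simple objects}
\label{s:simple}

\subsection{The category}
\label{ss:defn}
\begin{defn}
A $\lie g$-module $M$ belongs to $\OLA$ if
\begin{enumerate}[(i)]
\item it is $\lie h$-semisimple;
\item for all $v\in M$ and $r\geq1$ there is an $N$ with $\lie u(r)^Nv=0$;
\item every $v\in M$ is killed by $\lie l[r]'$ for some $r$.
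\end{enumerate}
\end{defn}
Condition (iii) is the LAC with respect to $\lie l$, and it forces all weights
to be eligible. The three conditions pass to subquotients and direct sums, so
$\OLA$ is a Grothendieck category.

\begin{rmk}
Condition (ii) is the form in which ``$\lie n$-torsion'' is used in
\cite[Lemma 6.2]{Zad22}; note that $\lie n=\bigcup_r\lie u(r)$. The wording of
\cite[\S4.5]{Zad22} asks for one $N$ with $x^Nv=0$ for all $x\in\lie n$. This
would exclude the natural module $L(\epsilon_{(1,1)})$, which the theorem lists
as a simple object: if $j\in J_1$ and $i_1\prec\cdots\prec i_N\prec j$, then
$(E_{i_1i_2}+\cdots+E_{i_Nj})^N$ does not kill the $j$-th basis vector.
\end{rmk}

For a $\lie g$-module $X$ let $\Phi(X)$ be the span of the weight vectors
killed by some $\lie l[r]'$. As $\lie g_r$ commutes with $\lie l[r]$, this is
the largest submodule satisfying (i) and (iii).

\begin{lem}
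\label{lem:bounded}
If $M=\Phi(M)$ and each weight of $M$ is $\preceq$ one of finitely many
weights, then $M$ lies in $\OLA$.
\end{lem}
\begin{proof}
Number the points of $F(r)$ and the intervals $G_k(r)$ together from left to
right. Differences of these numbers define an additive function on the root
lattice which is $\geq0$ on positive roots and $\geq1$ on the roots of $\lie
u(r)$. For $v\in M_\nu$ it is bounded above on the set of $\beta$ with
$M_{\nu+\beta}\neq0$, so $\lie u(r)^Nv=0$ for large $N$.
\end{proof}

\subsection{Simple objects}
\begin{lem}
\label{lem:flag}
Every finitely generated object of $\OLA$ has a finite filtration whose layers
are highest weight modules. In particular, every nonzero object contains a
nonzero weight vector killed by $\lie n$.
\end{lem}
\begin{proof}
Having such a filtration is preserved by quotients and extensions, hence by
finite sums of submodules. So let $M=U(\lie g)v$, with $v$ a weight vector
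killed by $\lie l[r]'$. We have $U(\lie n)v=U(\lie u(r))v$, and $\psi\leq n$ on
roots. By (ii), elements of $U(\lie n)$ of large $\psi$-degree kill $v$, so
$\lie m^Nv=0$ for some $N$. We use induction on $N$, the case $N=0$ being
trivial.

The finitely many vectors $E_{ij}v$ with $E_{ij}\in\lie m\cap\lie g_{r+1}$ are
killed by $\lie m^{N-1}$, so the submodule they generate has a filtration as
required. Dividing by it, we may assume that $\lie m\cap\lie g_{r+1}$ kills
$v$. Let $E_{ij}\in\lie w(r)$. If $i$ lies in some $G_k(r)$ let $i'$ be the
first element of that interval, and otherwise let $i'=i$. Define $j'$ in the
same way using last elements. Then $E_{i'j'}\in\lie m\cap\lie g_{r+1}$, and
$E_{ij}$ is obtained from it by at most two brackets with $\lie l[r]'$. Thus
$\lie w(r)$, and hence $\lie v(r)$, kills $v$.

It follows that $U(\lie n)v=U(\lie n\cap\lie s_r)v$, which is finite
dimensional by (ii). A complete $\lie b$-stable flag in this space generates
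the desired filtration.
\end{proof}

Let $M(\lambda)$ be the Verma module of $\lie g$ and $L(\lambda)$ its simple
quotient.

\begin{cor}
\label{cor:simple}
The simple objects of $\OLA$ are the $L(\lambda)$ with $\lambda\in\lie
h^\circ$.
\end{cor}
\begin{proof}
A simple object has this form by Lemma \ref{lem:flag}. Conversely, if $\lambda$
is $r$-eligible then $L(\lambda)$ is a quotient of $\Ind_{\lie b+\lie
l[r]}^{\lie g}\CC_\lambda$, which is in $\OLA$ by Lemma \ref{lem:bounded}.
\end{proof}

\section{Category $\OLA$: standard objects}
\label{s:standard}

\subsection{Coinduction from finite rank}
For $\lambda\in\lie h^\circ$ the standard object of \cite{Zad22} is
\begin{align*}
A(\lambda)=\Phi(M(\lambda)^\vee)
=\Phi\bigl(\Hom_{\opp b}(U(\lie g),\CC_\lambda)\bigr),
\end{align*}
where $\lie g$ acts on a coinduced module by $(xf)(u)=f(ux)$.

\begin{defn}
For $N$ in $\mathcal O_r$ let $\opp v(r)$ act on $N$ by zero, and set
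\begin{align*}
\mathcal C_rN=\Phi\bigl(\Hom_{\lie k_r\oplus\opp v(r)}(U(\lie g),N)\bigr).
\end{align*}
\end{defn}
For every $M$ with $M=\Phi(M)$, Frobenius reciprocity gives
\begin{align}
\label{eq:adj}
\Hom_{\lie g}(M,\mathcal C_rN)\cong\Hom_{\lie k_r}(M/\opp v(r)M,N).
\end{align}

\begin{prop}
\label{prop:C}
Let $r\geq1$ and $\lambda\in\lie h^\circ$.
\begin{enumerate}[(a)]
\item $\mathcal C_r$ is an exact functor from $\mathcal O_r$ to $\OLA$.
\item $\mathcal C_r\nabla_r(\lambda)\cong A(\lambda)$.
\item If $N$ has socle $L_r(\lambda)$, then $L(\lambda)$ is an essential
submodule of $\mathcal C_rN$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) An element of $\mathcal C_rN$ of weight $\nu$ is determined by its
restriction to $U(\lie v(r))$, and it sends $U(\lie v(r))_\beta$ to
$N_{\nu+\beta}$. So every weight of $\mathcal C_rN$ is $\preceq$ a weight of
$N$, and Lemma \ref{lem:bounded} applies.

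Consider the subalgebras $\lie a=\lie k_r\oplus\opp v(r)$ and $\lie c=\lie
h+\lie l[r]+\lie w(r)$. Their sum is $\lie g$ and their intersection is $\lie
d=\lie h\oplus(\opp n\cap\lie l[r])$. By the PBW theorem, restriction is an
isomorphism of $\lie c$-modules
\begin{align*}
\Hom_{\lie a}(U(\lie g),N)\cong\Hom_{\lie d}(U(\lie c),N),
\end{align*}
natural in $N$. Now $\lie d$ acts on objects of $\mathcal O_r$ through $\lie
h$, so every short exact sequence in $\mathcal O_r$ splits over $\lie d$. The
coinduced sequence is therefore split exact over $\lie c$. Since $\Phi$ depends
only on the action of $\lie h+\lie l[r]\subset\lie c$, the sequence stays exact
when we apply $\Phi$.

(b) By \eqref{eq:adj} and (O2), both modules represent the functor
$M\mapsto((M/\opp nM)_\lambda)^*$ on modules with $M=\Phi(M)$.

(c) Evaluation at $1$ embeds the $\lie v(r)$-invariants of $\mathcal C_rN$ in
$N$ as a $\lie k_r$-module. By Lemma \ref{lem:flag} every nonzero submodule of
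$\mathcal C_rN$ has nonzero invariants, and their image contains
$L_r(\lambda)$. So any two nonzero submodules meet. Finally,
$L(\lambda)/\opp v(r)L(\lambda)$ maps onto $L_r(\lambda)$, so $L(\lambda)$
embeds in $\mathcal C_rN$ by \eqref{eq:adj}.
\end{proof}

\subsection{Composition factors}
To locate the composition factors of $A(\lambda)$ we only need an upper bound
on their multiplicities. Consider the $\lie k_t$-module of coinvariants
\begin{align*}
H_t=U(\lie w(t))/[\lie l[t]',U(\lie w(t))],
\end{align*}
and let $H_t^d$ be the sum of its weight spaces $(H_t)_\beta$ with
$\psi(\beta)=d$.

\begin{lem}
\label{lem:paths}
Every weight of $H_t$ is a sum of roots of $\lie m$, and each $H_t^d$ is finite
dimensional. If $n=1$ then $\sup_t\dim(H_t)_\beta<\infty$ for each $\beta$.
\end{lem}
\begin{proof}
By symmetrisation we may replace $U(\lie w(t))$ with the symmetric algebra. If
a monomial in the $E_{ij}$ survives in $H_t$, its weight is constant on each
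infinite set $G_k(t)$, hence zero there. So each index of $G_k(t)$ occurs
equally often as a row and as a column. The monomial is therefore a product of
\emph{paths}
\begin{align*}
E_{ai_1}E_{i_1i_2}\cdots E_{i_mb}\qquad(m\geq0),
\end{align*}
with $a,b\in F(t)$ and $i_1,\ldots,i_m\notin F(t)$. Each factor moves to a
later interval of \eqref{eq:intervals}, so $m\leq n$ and the weight
$\epsilon_a-\epsilon_b$ of the path is a root of $\lie m$. In degree $d$ there
are at most $d$ paths.

Renaming the inner indices by even finitary permutations of the $G_k(t)$ does
not change the class of a monomial, because special linear groups act trivially
on the coinvariants. So we may take all inner indices from $d$ fixed elements
of each $G_k(t)$, and $H_t^d$ is finite dimensional. If $n=1$ then $a\in J_0$
and $b\in J_1$ for each path, so there is no cancellation and all endpoints lie
in the support of $\beta$. This bounds the number of monomials independently of
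$t$.
\end{proof}

\begin{lem}
\label{lem:bound}
For $\lambda,\mu\in\lie h^\circ$ we have
\begin{align*}
[A(\lambda):L(\mu)]\leq\sup_t\sum_\beta\dim(H_t)_\beta\,
[\nabla_t(\lambda-\beta):L_t(\mu)].
\end{align*}
\end{lem}
\begin{proof}
Take a finite filtration of $A(\lambda)$ with $m\geq1$ layers $L(\mu)$, and
lift their highest weight vectors. Choose $t$ such that $\lambda$ is
$t$-eligible and the lifts lie in the $\lie k_t$-module $T=A(\lambda)^{\lie
l[t]'}$. Intersecting the filtration with $T$ gives
$[T_{\mu+\Lambda_t}:L_t(\mu)]\geq m$.

View $f\in T$ as an element of $\mathcal C_t\nabla_t(\lambda)$. By the PBW
theorem $f$ is determined by its restriction to $U(\lie w(t))$, and restriction
is $\lie k_t$-linear. An element $x\in\opp b\cap\lie l[t]'$ kills both $f$ and
$\nabla_t(\lambda)$, so $f([x,u])=xf(u)-(xf)(u)=0$. Now $U(\lie w(t))$ is a sum
of finite dimensional modules over each of the semisimple algebras $\lie
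l[t]'\cap\lie g_s$. On such modules a Borel subalgebra has the same
coinvariants as the whole algebra, so $f$ factors through $H_t$.

If $f$ has weight in $\mu+\Lambda_t$, then it vanishes on $(H_t)_\beta$ unless
$\psi(\beta)$ equals $d=\psi(\lambda-\mu)$. Thus $T_{\mu+\Lambda_t}$ embeds in
$(H_t^d)^*\ot\nabla_t(\lambda)$. This object of $\mathcal O_t$ has the same
character as the direct sum of $\dim(H_t^d)_\beta$ copies of each
$\nabla_t(\lambda-\beta)$, and the bound follows.
\end{proof}

\begin{thm}
\label{thm:standard}
For $\lambda\in\lie h^\circ$ the module $A(\lambda)$ lies in $\OLA$, has socle
$L(\lambda)$ and has infinite length. Every simple subquotient $L(\mu)$ of
$A(\lambda)/L(\lambda)$ has $\mu<_\order\lambda$.
\end{thm}
\begin{proof}
The first two claims follow from Proposition \ref{prop:C}. Infinitely many
simple roots $\alpha$ satisfy $(\lambda,\alpha)=0$. For each of them and $r$
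large, (O1) and Proposition \ref{prop:C} show that
$L(\lambda-\alpha)\subset\mathcal C_rL_r(\lambda-\alpha)$ is a subquotient of
$A(\lambda)$. So the length is infinite.

If $L(\mu)$ occurs in $A(\lambda)$, then Lemmas \ref{lem:paths} and
\ref{lem:bound} give a $\beta$ with
$\mu\leq_\fin\lambda-\beta\leq_\order\lambda$. Since $\dim
A(\lambda)_\lambda=1$, the module $L(\lambda)$ does not occur in
$A(\lambda)/L(\lambda)$.
\end{proof}

\section{Category $\OLA$: injective objects}
\label{s:inj}
Let $\rho_t$ be the half-sum of the positive roots of $\lie g_t$. We say that
$r$ is \emph{adapted} to $\lambda$ if $\lambda$ is $r$-eligible and
\begin{align}
\label{eq:adapted}
\re(\lambda+\rho_t,\alpha)>0\quad\text{for all $t\geq r$ and all roots
$\alpha$ of $\lie v(r)\cap\lie g_t$.}
\end{align}

\begin{lem}
\label{lem:adapted}
If $\lambda\in\lie h^\circ$, then every sufficiently large $r$ is adapted to
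$\lambda$.
\end{lem}
\begin{proof}
Suppose $\lambda$ is $r_0$-eligible, and take
$r>r_0+\max_{i,j}|\lambda_i-\lambda_j|$. For $\alpha=\epsilon_i-\epsilon_j$ as
in \eqref{eq:adapted}, $(\rho_t,\alpha)$ is the number of $k\in F(t)$ with
$i\prec k\preceq j$, which is positive. If $i$ and $j$ lie in the same
$G_l(r_0)$ then $(\lambda,\alpha)=0$. Otherwise the interval $[i,j]$ meets some
$F_p(r_0)$ without being contained in $F_p(r)$, so $(\rho_t,\alpha)\geq
r-r_0>|(\lambda,\alpha)|$.
\end{proof}

\begin{thm}
\label{thm:inj}
Let $r$ be adapted to $\lambda$. Then $I(\lambda)=\mathcal C_rI_r(\lambda)$ is
an injective envelope of $L(\lambda)$ in $\OLA$. It has a finite filtration
starting with $A(\lambda)$ whose other layers are $A(\mu)$ with
$\mu>_\fin\lambda$, and $A(\mu)$ occurs $[\nabla_r(\mu):L_r(\lambda)]$ times.
\end{thm}
\begin{proof}
By (O3) and Proposition \ref{prop:C}, only injectivity needs proof. Let
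$M'\subset M$ be objects of $\OLA$. By \eqref{eq:adj}, a morphism $M'\to
I(\lambda)$ amounts to a $\lie k_r$-linear map $\phi:M'\to I_r(\lambda)$ that
kills $\opp v(r)M'$. It is enough to show that $\phi$ kills $M'\cap\opp
v(r)M$, since it then extends to $M/\opp v(r)M$ by the injectivity of
$I_r(\lambda)$.

Fix $t\geq r$ and put $\lie v=\lie v(r)\cap\lie g_t$. This is the nilradical of
a parabolic subalgebra of $\lie g_t$ with Levi factor $\lie k=\lie k_r\cap\lie
g_t$. Since $\lie n\cap\lie g_t\subset\lie u(t)$, the module $M$ is a union of
objects of the BGG category of $\lie g_t$. So it is the direct sum of
generalised eigenspaces $M^\chi$ for the centre of $U(\lie g_t)$, and likewise
for $M'$. As $t$ is arbitrary, it suffices to show that $\phi$ kills
$(M')^\chi\cap\opp vM^\chi$ for each $\chi$. Let $\chi_\lambda$ be the central
character of highest weight $\lambda$.

Suppose $\chi\neq\chi_\lambda$, and take a central $z$ with
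$\chi(z)\neq\chi_\lambda(z)$. The Harish-Chandra projection gives a central
element $z'$ of $U(\lie k)$ with $z-z'\in\opp vU(\lie g_t)$, so
$\phi(zm)=z'\phi(m)$ for $m\in M'$. The element $z'$ acts on $L_r(\lambda)$ by
$\chi_\lambda(z)$, which is then its only eigenvalue on the indecomposable
module $I_r(\lambda)$. Hence $\phi$ kills $(M')^\chi$.

Suppose $\chi=\chi_\lambda$. Take a real diagonal matrix $h\in\lie g_t$ on
which the roots of $\lie k$ vanish and the roots of $\lie v$ are positive. By
\eqref{eq:adapted}, $h_{ii}>h_{jj}$ implies
$\re(\lambda+\rho_t)_i>\re(\lambda+\rho_t)_j$ for $i,j\in F(t)$. The
rearrangement inequality now gives $\re(w\cdot\lambda)(h)\leq\re\lambda(h)$ for
all $w$ in the Weyl group of $\lie g_t$. Every $\lie g_t$-weight of $M^\chi$
lies below some $w\cdot\lambda$, so the eigenvalues of $h$ on $\opp vM^\chi$
have real part strictly less than $\re\lambda(h)$. But $h$ acts on
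$I_r(\lambda)$ by the scalar $\lambda(h)$, so $\phi$ kills $M'\cap\opp
vM^\chi$.
\end{proof}

\begin{cor}
\label{cor:hom}
For $M$ in $\OLA$ we have $\dim\Hom_{\lie g}(M,I(\mu))=[M:L(\mu)]$ in
$\ZZ_{\geq0}\cup\{\infty\}$.
\end{cor}
\begin{proof}
The left side is additive on finite filtrations and equals $1$ on $L(\mu)$, so
it is at least the right side. If the right side is finite, take a filtration
attaining it. The remaining layers have no subquotient $L(\mu)$, and hence no
nonzero map to $I(\mu)$.
\end{proof}

\section{Category $\OLA$: finiteness conditions and highest weight structure}
\label{s:fin}

\subsection{The case $n=1$}
In this subsection we identify $\II$ with $\ZZ^\times$.

\begin{prop}
\label{prop:n1}
If $n=1$, then $\OLA$ and $(\lie h^\circ,\leq_\order)$ satisfy
\textup{(F1)--(F4)}.
\end{prop}
\begin{proof}
(F1) By Lemma \ref{lem:flag} it suffices to show that a highest weight module
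$M=U(\lie g)v$ in $\OLA$ has finite length. Let $v$ have weight $\lambda$ and
be killed by $\lie l[r]'$. The functor $X\mapsto X_{\lambda+\Lambda_{2r}}$ is
exact and sends $M$ to $U(\lie s_{2r})v$, which has finite length. So it is
enough to show that it kills no nonzero subquotient $X$ of $M$.

By Lemma \ref{lem:flag}, $X$ contains a nonzero vector of some weight $\mu$
killed by $\lie n$. Lift it to $w\in M_\mu$, and take $t\geq2r$ adapted to
$\lambda$ and $\mu$ with $w\in U(\lie g_t)v$. Comparing central characters, the
coordinates of $\lambda+\rho_t$ and $\mu+\rho_t$ on $F(t)$ agree up to order.
By \eqref{eq:adapted}, in both cases the $t$ coordinates of largest real part
are those indexed by $F_0(t)$. Hence $\lambda-\mu\in\Lambda_t$ and $w\in U(\lie
s_t)v$.

The algebra $\lie s_t\cap\lie l[r]$ is $\gl(V_+)\oplus\gl(V_-)$, where $V_\pm$
has a basis indexed by $\pm\{r+1,\ldots,t\}$. By the PBW theorem, as a module
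over this algebra $U(\lie s_t)v$ is a quotient of a direct sum of copies of the
semisimple module
\begin{align*}
\mathbf S^\bullet(\CC^r\ot V_+)\ot\mathbf S^\bullet(\CC^r\ot V_-^*)
\ot\CC_\lambda,
\end{align*}
where $\mathbf S^\bullet$ denotes the symmetric algebra. So $\mu$ restricts to
the highest weight of a simple summand of this module. By the Cauchy formula,
the summands of $\mathbf S^\bullet(\CC^r\ot V)$ are Schur functors of $V$ for
partitions with at most $r$ rows. Thus $\mu_i=\lambda_i$ for $|i|>2r$, and
$\mu\in\lambda+\Lambda_{2r}$.

(F2) Let $r$ be adapted to $\lambda$ and $\mu$, and consider a chain of
generating relations of $\leq_\order$ going up from $\mu$ to $\lambda$. For a
weight $\gamma$ in the chain put $x_i=\re\gamma_i-i$ for $i\geq1$, and let
$x_1^*\geq x_2^*\geq\cdots$ be the rearrangement of this sequence. A step up
either permutes the $x_i$ without decreasing any partial sum, or adds $1$ to a
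single $x_j$. So each $x_i^*$ is nondecreasing along the chain. For $i>r$ it
has the same value $c_i=\re\lambda_i-i$ at both ends, by \eqref{eq:adapted},
and is therefore constant.

We claim that throughout the chain
\begin{align*}
x_i>c_{r+1}\quad\text{for }i\leq r,\qquad x_i=c_i\quad\text{for }i>r.
\end{align*}
This holds at $\mu$. Suppose it holds at $\gamma$. For $m\geq r$ the first $m$
terms are strictly larger than the others, so a permutation that decreases no
partial sum preserves $\{1,\ldots,m\}$, and the claim persists. It also
persists if we add $1$ to $x_j$ with $j\leq r$. Adding $1$ to $x_j$ with $j>r$
would produce $j$ terms larger than $c_j$, contradicting $x_j^*=c_j$.

The same argument applies to the sequence $-\re\gamma_{-i}-i$. Since
$\lambda-\gamma$ has integer coordinates, it is supported on $F(r)$. The sums
of its coordinates over initial segments lie between $0$ and those of
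$\lambda-\mu$, which leaves finitely many possibilities for $\gamma$.

(F3) A nonzero term in Lemma \ref{lem:bound} has
$\mu\leq_\order\lambda-\beta\leq_\order\lambda$, so by (F2) only finitely many
$\beta$ contribute. For each of them $\dim(H_t)_\beta$ is bounded by Lemma
\ref{lem:paths}. The factor $[\nabla_t(\lambda-\beta):L_t(\mu)]$ is at most
$\dim\nabla_t(\lambda-\beta)_\mu$, which is independent of $t$ once
$\lambda-\beta-\mu\in\Lambda_t$.

(F4) This follows from (F3), Corollary \ref{cor:hom} and the inclusion
$A(\mu)\subset I(\mu)$.
\end{proof}

\subsection{The case $n\geq2$}
The new feature is that $J_1$ is infinite in both directions. Our first example
uses the classical singular vectors given by powers of determinants. The module
is a finitary version of a vacuum module of integral central charge, compare
\cite{KR96}.

\begin{prop}
\label{prop:nosocle}
If $n\geq2$, then $\OLA$ contains a nonzero module with no simple submodule.
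Hence \textup{(F1)} fails.
\end{prop}
\begin{proof}
Let $P=\{1\}\times\ZZ^\times$ and $Q=\II\setminus P$, and let $M$ be induced
from the trivial module of $\lie b+\gl(P)+\gl(Q)$. It lies in $\OLA$ by Lemma
\ref{lem:bounded}. As a vector space $M$ is the polynomial ring in the
variables $x_{qp}=E_{qp}$, with $p\in P$ and $q\in Q$. These elements act by
multiplication, $\gl(P)\oplus\gl(Q)$ preserves degrees, and the commutation
relations show that $E_{pq}$ acts as
\begin{align*}
-\sum_{p'\in P,\,q'\in Q}x_{q'p'}\,\partial_{q'p}\,\partial_{qp'}.
\end{align*}

Choose a $k\times k$ submatrix of $(x_{qp})$, with determinant $D$ and inverse
$(y_{pq})$. For indices belonging to this submatrix we have
\begin{align*}
\partial_{q'p}\partial_{qp'}D^s
=(s^2y_{pq'}y_{p'q}-s\,y_{p'q'}y_{pq})D^s,
\qquad\text{so}\qquad E_{pq}D^s=s(k-s)\,y_{pq}D^s.
\end{align*}
For the other pairs $(p,q)$ clearly $E_{pq}D^s=0$. Thus every $E_{pq}$ kills
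$D^k$, and the submodule $M_k=U(\lie g)D^k$ lies in degrees $\geq k^2$.

Submodules of $M$ are ideals of a domain, so any two nonzero submodules meet. A
simple submodule would therefore be contained in $\bigcap_kM_k=0$.
\end{proof}

\begin{prop}
\label{prop:infinite}
Let $n\geq2$, and put $a=(1,1)$, $c=(2,-1)$ and $\mu=\epsilon_c-\epsilon_a$.
Then
\begin{align*}
[A(0):L(\mu)]=\dim\Hom_{\lie g}(A(0),A(\mu))=\infty.
\end{align*}
Moreover, the interval from $\mu$ to $0$ is infinite in every order for which
the $A(\lambda)$ satisfy \textup{(H2)}. Hence \textup{(F2)--(F4)} fail.
\end{prop}
\begin{proof}
For $b\in J_1$ put $\kappa_b=-\alpha_a-\alpha_b-\alpha_{c^-}$. We first show
that for every $r$
\begin{align}
\label{eq:claim}
[\mathcal C_rL_r(\kappa_b):L(\mu)]\geq1.
\end{align}
Consider the infinite intervals $G'=[a^+,b]$ and $G''=[b^+,c^-]$. The highest
roots of $\gl(G')$ and $\gl(G'')$ are $\theta'=\epsilon_{a^+}-\epsilon_b$ and
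$\theta''=\epsilon_{b^+}-\epsilon_{c^-}$. Both are roots of $\lie m$, and
$\kappa_b=\mu+\theta'+\theta''$. Define modules over $\lie
h+\gl(G')+\gl(G'')$ by
\begin{align*}
W=\gl(G')\ot\gl(G'')\ot\CC_\mu\ \supset\
W_0=\fsl(G')\ot\fsl(G'')\ot\CC_\mu.
\end{align*}
The module $W_0$ is simple, with a highest weight vector $w$ of weight
$\kappa_b$. It lies in every nonzero submodule of $W$: as $\gl(G')$ and
$\gl(G'')$ have zero centre, suitable elements of one and then the other carry
any nonzero vector to a nonzero vector of $W_0$.

Inflate $W$ to $\lie p=\lie b+\gl(G')+\gl(G'')$ and let $X=\Ind_{\lie p}^{\lie
g}W$. Its weights are $\preceq\kappa_b$, and it lies in $\OLA$ by Lemma
\ref{lem:bounded}. Each weight of $X/U(\lie g)w=\Ind_{\lie p}^{\lie g}(W/W_0)$
is $\preceq\kappa_b-\theta'$ or $\preceq\kappa_b-\theta''$, so it is not in
$\kappa_b+\Lambda_r$. Thus $X_{\kappa_b+\Lambda_r}=U(\lie s_r)w$. This is a
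quotient of $X/\opp v(r)X$ and maps onto $L_r(\kappa_b)$. By \eqref{eq:adj} we
get a morphism $\phi:X\to\mathcal C_rL_r(\kappa_b)$ with $\phi(w)\neq0$.

It follows that $\phi$ is injective on $W$. Since $X_\mu\subset W$, the kernel
of $\phi$ has no vector of weight $\mu$. On the other hand $\tr\ot\tr$ induces
a surjection $X\to\Ind_{\lie p}^{\lie g}\CC_\mu\to L(\mu)$. The image of
$\ker\phi$ in $L(\mu)$ misses the weight $\mu$, so it is zero. Hence $L(\mu)$
is a quotient of $\phi(X)$, which proves \eqref{eq:claim}.

Now let $r\geq2$. By (O1), $L_r(\kappa_b)$ occurs in $\nabla_r(0)$ for each of
the $2r-1$ indices $b$ with $b,b^+\in F_1(r)$. Exactness of $\mathcal C_r$ and
\eqref{eq:claim} give $[A(0):L(\mu)]\geq2r-1$, so this multiplicity is
infinite. As $\mu$ is integral and $(\mu,\alpha)\geq-1$ for all simple roots,
$\mu$ is maximal for $\leq_\fin$. Thus $A(\mu)=I(\mu)$, and the $\Hom$-space is
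infinite dimensional by Corollary \ref{cor:hom}.

Finally, for every $b\in J_1$ the module $L(\kappa_b)$ occurs in $A(0)$, and
$L(\mu)$ occurs in $\mathcal C_rL_r(\kappa_b)\subset A(\kappa_b)$. So (H2)
forces $\mu<\kappa_b<0$ for infinitely many weights $\kappa_b$.
\end{proof}

\begin{rmk}
Proposition \ref{prop:nosocle} is a counterexample to \cite[Corollary
6.5]{Zad22}, and Proposition \ref{prop:infinite} to \cite[Theorem 7.3(iii) and
Lemma 7.8]{Zad22}. The second proposition is a statement about the modules
$A(\lambda)$ alone, so it does not depend on how the torsion condition or the
order is read. It agrees with the multiplicity formula of \cite[Theorem
7.6]{Zad22}: the weight space appearing there is infinite dimensional, since
$\mu=(\epsilon_b-\epsilon_a)+(\epsilon_c-\epsilon_b)$ for every $b\in J_1$.
\end{rmk}

\subsection{The main theorem}
\begin{thm}
\label{thm:main}
Let $n\geq1$.
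\begin{enumerate}[(a)]
\item $\OLA$ is a Grothendieck category satisfying \textup{(H1)--(H3)} for the
poset $(\lie h^\circ,\leq_\order)$. Its simple objects are the highest weight
modules $L(\lambda)$, and its standard objects $A(\lambda)$ have infinite
length. For all sufficiently large $r$, the injective envelope $I(\lambda)$ has
a finite standard filtration in which $A(\mu)$ occurs
$[\nabla_r(\mu):L_r(\lambda)]$ times.
\item If $n=1$, then \textup{(F1)--(F4)} hold as well, so $\OLA$ is a highest
weight category in the sense of Cline, Parshall and Scott.
\item If $n\geq2$, then each of \textup{(F1)--(F4)} fails. No choice of poset
or standard objects makes $\OLA$ a highest weight category in that sense.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) combines Corollary \ref{cor:simple}, Theorem \ref{thm:standard}, Lemma
\ref{lem:adapted} and Theorem \ref{thm:inj}. Part (b) is Proposition
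\ref{prop:n1}. Part (c) follows from Propositions \ref{prop:nosocle} and
\ref{prop:infinite}, since (F1) involves neither the poset nor the standard
objects.
\end{proof}

\end{document}
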